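\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Sub-Gaussian estimation of the mean of a random vector:
a second-moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lugosi and Mendelson showed that a multivariate median of block means
estimates the mean of a random vector with sub-Gaussian accuracy whenever the
covariance matrix exists. We give a short proof of their theorem, for the same
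estimator and with the same constants. The proof applies Markov's inequality to
a product of random linear forms, whose maximum over the sphere is controlled
by one use of the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_N$ be independent copies of a random vector $X$ in $\R^d$
with mean $\mu$ and covariance matrix $\Sigma$. Given $\delta\in(0,1)$, the
problem is to compute from the sample a point that is close to $\mu$ with
probability at least $1-\delta$. (Distances are Euclidean, $S^{d-1}$ is the unit
sphere, $\lmax$ is the largest eigenvalue of $\Sigma$, and
$[k]=\{1,\ldots,k\}$. We leave aside the trivial case $\Sigma=0$.)

The benchmark is the Gaussian case. There, with probability at least
$1-\delta$, the error of the sample mean is at most
\begin{equation}\label{eq:gauss}
\sqrt{\frac{\Tr(\Sigma)}{N}}+\sqrt{\frac{2\lmax\log(1/\delta)}{N}}~.
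\end{equation}
An estimator that matches \eqref{eq:gauss} up to a constant factor is called
\emph{sub-Gaussian}. For heavy-tailed data the sample mean is not of this kind.

On the real line, a finite variance suffices for the median-of-means estimator
of Nemirovsky and Yudin \cite{NY}, Jerrum, Valiant, and Vazirani \cite{JVV},
and Alon, Matias, and Szegedy \cite{AMS} to be sub-Gaussian. Catoni \cite{Cat}
and Devroye, Lerasle, Lugosi, and Oliveira \cite{DLLO} study this case in
depth. In $\R^d$, Minsker \cite{Min} used the geometric median of the block
means to obtain an error of order $\sqrt{\Tr(\Sigma)\log(1/\delta)/N}$. Lugosi
and Mendelson \cite{LM} then introduced a different median and proved that it
is sub-Gaussian for every distribution with a finite second moment.

The difficulty in their theorem is to show that, in all directions
simultaneously, most block means are close to $\mu$. The proof in \cite{LM}
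builds a net using the dual Sudakov inequality, applies a binomial tail bound
on the net, and handles the approximation error by symmetrization, contraction,
and the bounded differences inequality. The net can be avoided, and the now
standard argument uses the last three tools directly; see Lecu\'e and Lerasle
\cite{LL} and Lugosi and Mendelson \cite{LMtrim} for arguments of this type. A
second route is the PAC-Bayesian method, which rests on Gaussian smoothing and
the variational formula for relative entropy. Catoni and Giulini \cite{CG} used
it for another mean estimator, and Oliveira and Rico \cite{OR} used it to count
large projections uniformly over directions.

In this paper we prove the theorem with none of these tools. We show that
independent random vectors $Y_1,\ldots,Y_\ell$ with $\EXP Y_jY_j^T=\Sigma$
satisfy
\[
\EXP\max_{v\in S^{d-1}}\prod_{j=1}^\ell\inr{Y_j,v}^2
\le e^\ell\left(\lmax+\frac{\Tr(\Sigma)}{\ell}\right)^\ell~.
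\]
This takes only the Cauchy--Schwarz inequality and a geometric series. Once it
is known, the multivariate theorem follows from Markov's inequality and a union
bound, exactly as it does on the line.

The ingredients have a history. In dimension one, our argument is essentially
the moment bound for medians of Larsen, Pagh, and T\v{e}tek \cite{LPT}; see
also Aden-Ali et al.\ \cite{ACHLZ}. The Cauchy--Schwarz step is the classical
bound on a homogeneous polynomial by its Bombieri norm \cite{BBEM}. For a
product of $\ell$ linear forms, the square of this norm is the permanent of the
Gram matrix divided by $\ell!$, an identity that goes back to Marcus and Newman
\cite{MN}. The relation between such products and permanents is exploited by
Anari, Gurvits, Oveis Gharan, and Saberi \cite{AGOS} and by Yuan and Parrilo
\cite{YP}. Our contribution is to use this norm to obtain uniformity over
directions in mean estimation, which to our knowledge has not been done before.

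Section \ref{sec:estimator} recalls the estimator and states the results. They
are proved in Section \ref{sec:proof}, which relies on no outside result.
Section \ref{sec:further} contains some remarks on the scope of the argument.

\section{The estimator}\label{sec:estimator}

Fix an integer $1\le k\le N$ and split $[N]$ into $k$ blocks $B_1,\ldots,B_k$,
each with at least $m=\lfloor N/k\rfloor\ge N/(2k)$ elements. We do not require
$k$ to divide $N$. The block means are
\[
Z_j=\frac{1}{|B_j|}\sum_{i\in B_j}X_i~,\qquad j\in[k]~.
\]
For $a\in\R^d$, let $S_a$ be the set of points $x$ such that
$\|Z_j-x\|>\|Z_j-a\|$ for more than $k/2$ indices $j$. Its complement is
\[
S_a^c=\left\{x\in\R^d:\ \|Z_j-x\|\le\|Z_j-a\|
\text{ for at least $k/2$ indices } j\right\}~,
\]
and in particular $a\in S_a^c$. The estimator of \cite{LM} is any
point\footnote{The minimum is attained. If $x\in S_a^c$ and $x\ne a$, then by
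strict convexity each $y$ strictly between $a$ and $x$ satisfies
$\|Z_j-y\|<\|Z_j-a\|$ for at least $k/2$ indices. Hence $y\in S_b^c$ for all
$b$ near $a$. As also $b\in S_b^c$, the function $a\mapsto\diam(S_a^c)$ is
lower semicontinuous. It is at least $\|a\|$ when $\|a\|\ge2\max_j\|Z_j\|$,
since then $0\in S_a^c$.}
\[
\wh\mu_N\in\argmin_{a\in\R^d}\ \diam(S_a^c)~.
\]

Here is their main theorem, as stated in the February 2017 version of
\cite{LM}. The condition $N\ge k$ is implicit there, since the estimator is
defined only when the blocks are nonempty.

\begin{theorem}[Lugosi and Mendelson]\label{thm:main}
Let $\delta\in(0,1)$, $k=\lceil360\log(2/\delta)\rceil$, and $N\ge k$. Put
\[
r=\max\left(400\sqrt{\frac{\Tr(\Sigma)}{N}},\
240\sqrt{\frac{\lmax\log(2/\delta)}{N}}\right)~.
\]
Then, with probability at least $1-\delta$, every choice of $\wh\mu_N$
satisfies $\|\wh\mu_N-\mu\|\le2r$.
\end{theorem}

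As in \cite{LM}, the theorem follows from a statement about the position of
$\mu$ among the block means. Our version holds for any number of blocks and any
radius.

\begin{theorem}\label{thm:geometry}
Let $1\le k\le N$ and $t>0$. Outside an event of probability at most
\begin{equation}\label{eq:tail}
\left(\frac{32e\,\bigl(2\Tr(\Sigma)+k\lmax\bigr)}{Nt^2}\right)^{\lceil k/2\rceil}~,
\end{equation}
every $a\in\R^d$ with $\|a-\mu\|\ge t$ satisfies $\|Z_j-a\|>\|Z_j-\mu\|$ for
more than $k/2$ indices $j$.
\end{theorem}

Let us deduce Theorem \ref{thm:main}, following \cite{LM}. The conclusion of
Theorem \ref{thm:geometry} says that $S_\mu^c$ lies in the open ball of radius
$t$ about $\mu$. Suppose that this holds. If $\wh\mu_N\in S_\mu^c$, then
$\|\wh\mu_N-\mu\|<t$. Otherwise most of the $Z_j$ are closer to $\mu$ than to
$\wh\mu_N$, so $S_{\wh\mu_N}^c$ contains $\mu$ as well as $\wh\mu_N$, and
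\[
\|\wh\mu_N-\mu\|\le\diam(S_{\wh\mu_N}^c)\le\diam(S_\mu^c)\le2t~.
\]
It remains to evaluate \eqref{eq:tail} for $t=r$ and
$k=\lceil360\log(2/\delta)\rceil$. Since $k\le362\log(2/\delta)$, the
expression in parentheses is at most
\[
32e\left(\frac{2}{400^2}+\frac{362}{240^2}\right)<0.55<e^{-1/2}~.
\]
So \eqref{eq:tail} is at most $e^{-k/4}\le(\delta/2)^{90}\le\delta$. This gives
Theorem \ref{thm:main}, and also Theorem 2 of \cite{LM}.

Fewer blocks give better constants. Take
$k=2\lceil\log(1/\delta)\rceil\le N$ and choose $t$ to make the expression in
parentheses in \eqref{eq:tail} equal to $1/e$. As $16e<44$, we find that with
probability at least $1-\delta$,
\[
\|\wh\mu_N-\mu\|\le
44\sqrt{\frac{\Tr(\Sigma)+\lmax\lceil\log(1/\delta)\rceil}{N}}~.
\]

\section{Proof}\label{sec:proof}

If half of the block means are far from $\mu$ in a direction $v$, then the
product of their deviations in that direction is large. For a fixed $v$,
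independence shows that this is unlikely, but $v$ may depend on the data. The
way around this is to view the product as a polynomial in $v$. Its maximum on
the sphere is bounded in terms of its coefficients, and their second moments
can be computed exactly.

\begin{lemma}\label{lem:product}
Let $Y_1,\ldots,Y_\ell$ be independent random vectors in $\R^d$ with
$\EXP Y_jY_j^T=\Sigma$ for all $j$. Then
\[
\EXP\max_{v\in S^{d-1}}\prod_{j=1}^\ell\inr{Y_j,v}^2\le(es)^\ell~,
\qquad\text{where}\quad s=\lmax+\frac{\Tr(\Sigma)}{\ell}~.
\]
\end{lemma}

\begin{proof}
Use orthonormal coordinates in which $\Sigma$ is diagonal, with entries
$\lambda_1,\ldots,\lambda_d$. Below, $\alpha$ ranges over the $d$-tuples of
nonnegative integers with sum $\ell$, and
$x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$. Let $W_\alpha$ be the set of
sequences $(i_1,\ldots,i_\ell)\in[d]^\ell$ in which each $i\in[d]$ occurs
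$\alpha_i$ times. Multiplying out,
\[
\prod_{j=1}^\ell\inr{Y_j,v}=\sum_\alpha c_\alpha v^\alpha~,
\qquad
c_\alpha=\sum_{(i_1,\ldots,i_\ell)\in W_\alpha}Y_{1,i_1}\cdots Y_{\ell,i_\ell}~.
\]
For a unit vector $v$ we have
$\sum_\alpha|W_\alpha|v^{2\alpha}=(v_1^2+\cdots+v_d^2)^\ell=1$. The
Cauchy--Schwarz inequality therefore gives a bound that does not depend on $v$:
\begin{equation}\label{eq:cs}
\prod_{j=1}^\ell\inr{Y_j,v}^2\le\sum_\alpha\frac{c_\alpha^2}{|W_\alpha|}~.
\end{equation}

By independence,
\[
\EXP\left[(Y_{1,i_1}\cdots Y_{\ell,i_\ell})
(Y_{1,i'_1}\cdots Y_{\ell,i'_\ell})\right]
=\Sigma_{i_1i'_1}\cdots\Sigma_{i_\ell i'_\ell}~,
\]
which vanishes unless the two sequences coincide. Thus the terms of $c_\alpha$
are orthogonal, and each has second moment $\lambda^\alpha$. Hence
$\EXP c_\alpha^2=|W_\alpha|\lambda^\alpha$, and the right-hand side of
\eqref{eq:cs} has expectation $\sum_\alpha\lambda^\alpha$.

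Finally, each $\lambda^\alpha/s^\ell$ is one of the terms in the expansion of
$\prod_i\sum_{q\ge0}(\lambda_i/s)^q$. Since
$s-\lambda_i\ge\Tr(\Sigma)/\ell>0$,
\[
\sum_\alpha\frac{\lambda^\alpha}{s^\ell}
\le\prod_{i=1}^d\left(1+\frac{\lambda_i}{s-\lambda_i}\right)
\le\exp\left(\sum_{i=1}^d\frac{\ell\lambda_i}{\Tr(\Sigma)}\right)=e^\ell~.
\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:geometry}}

Set $\ell=\lceil k/2\rceil$ and $Y_j=\sqrt{|B_j|}\,(Z_j-\mu)$. These vectors
are independent and $\EXP Y_jY_j^T=\Sigma$.

Suppose that the conclusion fails at a point $a=\mu+\rho v$, where $\rho\ge t$
and $v\in S^{d-1}$. Then there is a set $J\subset[k]$ of $\ell$ indices $j$ for
which
\[
0\ge\|Z_j-a\|^2-\|Z_j-\mu\|^2=\rho^2-2\rho\inr{Z_j-\mu,v}~.
\]
For these indices $\inr{Y_j,v}\ge\sqrt m\,t/2$, and so
\begin{equation}\label{eq:bad}
\max_{u\in S^{d-1}}\prod_{j\in J}\inr{Y_j,u}^2
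\ge\left(\frac{mt^2}{4}\right)^\ell~.
\end{equation}
For a fixed $J$, Lemma \ref{lem:product} and Markov's inequality show that
\eqref{eq:bad} has probability at most $(4es/(mt^2))^\ell$. There are at most
$2^k\le4^\ell$ sets $J$, so the probability that \eqref{eq:bad} holds for one
of them is at most $(16es/(mt^2))^\ell$. This is at most \eqref{eq:tail},
because $s\le\lmax+2\Tr(\Sigma)/k$ and $m\ge N/(2k)$. \qed

\section{Further considerations}\label{sec:further}

It is noted in \cite{LM} that Theorem \ref{thm:main} remains true in a Hilbert
space when $\EXP\|X\|^2<\infty$. Our proof covers this case too, with the usual
convention that the space is separable. To extend Lemma \ref{lem:product}, with
a supremum in place of the maximum, project onto the first $d$ vectors of an
eigenbasis of $\Sigma$ and let $d\to\infty$ by monotone convergence. The rest
of the argument is unchanged. A minimizer still exists: $\diam(S_a^c)$ is
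invariant under orthogonal maps that fix every $Z_j$, so one may restrict $a$
to a subspace of dimension at most $k+1$.

Nothing in the argument is special to one half of the blocks. Let
$Y_1,\ldots,Y_k$ be independent with $\EXP Y_jY_j^T=\Sigma$, let
$1\le\ell\le k$, and let $t>0$. Lemma \ref{lem:product}, Markov's inequality,
and the bound $\binom k\ell\le(ek/\ell)^\ell$ give
\[
\PROB\left\{\exists v\in S^{d-1}:\
\#\{j:|\inr{Y_j,v}|\ge t\}\ge\ell\right\}
\le\left(\frac{e^2k\,(\Tr(\Sigma)+\ell\lmax)}{\ell^2t^2}\right)^\ell~.
\]
Counting estimates of this kind are the starting point in the analysis of the
multivariate trimmed mean \cite{LMtrim}.

The computational question raised in \cite{LM} was answered by Hopkins
\cite{Hop}, who found a sub-Gaussian estimator computable in polynomial time;
see also Cherapanamjeri, Flammarion, and Bartlett \cite{CFB}. Our argument
simplifies the statistical analysis and does not supply an algorithm. It also
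uses the Euclidean structure in an essential way in \eqref{eq:cs}, whereas the
empirical process method extends to arbitrary norms \cite{LMnorm}. We do not
know whether that extension has an equally elementary proof.

\end{document}
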